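\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\ctr}{\mathfrak{c}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\abstractname}{}

\title{Cohomology of Lie poset algebras\\ and a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\g$ be the Lie algebra of traceless elements in the incidence algebra $A$ of a poset with $N$ elements, over a field of characteristic zero or greater than $N$. Coll and Gerstenhaber showed that $H^*(\g,\g)$ is the tensor product of an exterior algebra with the reduced cohomology of the nerve of the poset. We give a short proof. The diagonal idempotents of $A$ form a partition of unity in the differential graded algebra $C^*(\g,A)$, and the simplicial cochains appear there as its Whitney forms. The argument also shows that in any characteristic $p$ not dividing $N$ the formula holds in degrees less than $2p-2$, a bound which is sharp.
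\end{abstract}

\section{Introduction}

A finite poset $\calP=\{1,\dots,N\}$, labelled so that $i\prec j$ implies $i<j$, determines an associative algebra $A$ over a field $\bfk$, namely the span of the matrix units $e_{ij}$ with $i\preceq j$. The matrices of trace zero in $A$ form the \emph{Lie poset algebra} $\g$. One has $\g=\h\ltimes\frk$, where $\h$ is the diagonal part and $\frk$ is spanned by the $e_{ij}$ with $i\prec j$. The chains $i_0\prec\dots\prec i_n$ are the $n$-simplices of the nerve $\Sigma$ of $\calP$. We write $H^*(\Sigma^+,\bfk)$ for its reduced cohomology, i.e., the cohomology of the simplicial cochains modulo the constant $0$-cochains, and $\h^\vee$ for the dual of $\h$.

Coll and Gerstenhaber, \cite{CG}, proved that if the characteristic of $\bfk$ is zero or greater than $N$, then
\begin{equation}\label{main}
H^*(\g,\g)\;\cong\;\ext\h^\vee\otimes H^*(\Sigma^+,\bfk).
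\end{equation}
In degree zero this identifies the center $\ctr$ of $\g$ with $H^0(\Sigma^+,\bfk)$. In degree two it describes the infinitesimal deformations,
\begin{equation}\label{two}
H^2(\g,\g)\;\cong\;(\ext^2\h^\vee\otimes\ctr)\;\oplus\;(\h^\vee\otimes H^1(\Sigma,\bfk))\;\oplus\;H^2(\Sigma,\bfk),
\end{equation}
and so yields rigidity theorems, cf.\ \cite{CMR}.

The proof in \cite{CG} begins with the reduction to $\h$-invariant cochains. It then refines and splits the Hochschild-Serre filtration to obtain, for any semidirect product with $\h$ acting torally,\footnote{In characteristic zero \eqref{semi} is a version of the factorization theorem of Hochschild and Serre, \cite{HS}; cf.\ \cite[Theorem 2.1]{OSU}. Quoting that theorem would shorten the proof in \cite{CG} in that case, but would leave its remaining steps as they are.}
\begin{equation}\label{semi}
H^*(\g,M)\;\cong\;\ext\h^\vee\otimes H^*(\frk,M)^{\h}.
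\end{equation}
The invariant cochains of $\frk$ are next determined by expanding sums of roots in simple roots. Finally they are matched with simplicial cochains by a map whose compatibility with the coboundaries is checked term by term, degree zero being treated separately.

We keep the first step, \S\ref{cartan}, and then enlarge the coefficients from $\g$ to $A$, so that cochains can be multiplied. The idempotents $e_i=e_{ii}$ have sum $1$, and for this reason the products
\[
e_{i_0}\,\delta e_{i_1}\cdots\delta e_{i_n}
\]
obey the simplicial coboundary formula in every degree, \S\ref{partition}. A comparison of two lists of indices shows that their multiples by $\ext\h^\vee$ span the invariant cochains, and \eqref{main} follows on taking the part of trace zero, \S\ref{poset}. No filtration occurs, \eqref{semi} is not used, and the Chevalley-Eilenberg coboundary is never evaluated on a simplex. For completeness we give a brief proof of \eqref{semi} in \S\ref{toral}. The last section treats small characteristic.

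The map we arrive at is that of \cite{CG}; what we add is the observation that it comes from a partition of unity. Building a cochain map in this way is the device of Weil, \cite{Weil}, and Whitney, \cite{Whitney}, in de Rham theory. The products above and the formula for their differentials occur, for the universal differential calculus on a finite set, in Dimakis and M\"uller-Hoissen, \cite[\S II]{DMH}. On the Lie side, Hozo, \cite{Hozo}, embedded the homology of a poset in that of the nilpotent algebra $\frk$. The integer weights of \S\ref{poset} are those used for trivial coefficients by Lampret and Vavpeti\v{c}, \cite{LV}. The associative counterpart of \eqref{main} is due to Gerstenhaber and Schack, \cite{GS}. None of these results is assumed below.

\section{Cartan's formula}\label{cartan}

In this section $\g$ is any finite-dimensional Lie algebra and $M$ any $\g$-module. We write the Chevalley-Eilenberg complex as $C^*(\g,M)=\ext\g^\vee\otimes M$ and denote products by juxtaposition. The coboundary is determined by the graded Leibniz rule together with
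\[
(\delta m)(g)=[g,m],\qquad (\delta\xi)(g,g')=-\xi([g,g'])\qquad(m\in M,\ \xi\in\g^\vee).
\]
If $M$ is an associative algebra on which $\g$ acts by derivations, then $\ext\g^\vee\otimes M$ is a graded algebra and $\delta$ is a graded derivation of it, cf.\ \cite{HS}.

Let $\iota_g$ denote insertion of $g$ as the first argument of a cochain, and $L_g$ the natural action of $g$ on cochains. Cartan's formula,
\begin{equation}\label{homotopy}
L_g\;=\;\delta\iota_g+\iota_g\delta,
\end{equation}
holds because both sides obey the Leibniz rule and they agree on $M$ and on $\g^\vee$. It has the following standard consequence.\footnote{This is called Viviani's Lemma in \cite{CG}; see also \cite{G}.}

\begin{lemma}\label{invariant}
If $\h$ is a subalgebra of $\g$ and the $L_h$, $h\in\h$, are simultaneously diagonalizable, then the inclusion of the invariants $C^*(\g,M)^{\h}$ in $C^*(\g,M)$ induces an isomorphism on cohomology.
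\end{lemma}

\noindent\textsc{Proof.} By \eqref{homotopy} the $L_h$ commute with $\delta$, so the complex is the direct sum of its weight subcomplexes. A cocycle $F$ of weight $\w$ with $\w(h)\ne0$ is the coboundary of $\w(h)^{-1}\iota_hF$. $\Box$

\section{A partition of unity}\label{partition}

Return to the Lie poset algebra $\g$. It acts on $A$ by commutators, so $C=C^*(\g,A)$ is a differential graded algebra. In it one has
\begin{equation}\label{unity}
\sum_t e_t=1,\qquad\text{and hence}\qquad\sum_t\delta e_t=0.
\end{equation}
For any sequence of elements of $\calP$ set
\[
\langle i_0,\dots,i_n\rangle\;=\;e_{i_0}\,\delta e_{i_1}\cdots\delta e_{i_n}.
\]

For $i\prec j$ let $x_{ij}\in\g^\vee$ be the function giving the $(i,j)$ entry of a matrix. If $i\ne j$ then $(e_i\,\delta e_j)(g)=e_i[g,e_j]=e_ige_j$. Therefore $e_i\,\delta e_j$ is $x_{ij}e_{ij}$ when $i\prec j$, and is zero otherwise. As $e_{ij}=e_{ij}e_j$, this can be iterated: \emph{if adjacent terms of the sequence are distinct}, then
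\begin{equation}\label{monomial}
\langle i_0,\dots,i_n\rangle\;=\;
\begin{cases}
x_{i_0i_1}\cdots x_{i_{n-1}i_n}\,e_{i_0i_n}&\text{if } i_0\prec\dots\prec i_n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular the elements $\langle\sigma\rangle$, for $\sigma$ a simplex of $\Sigma$, are linearly independent. Let $S$ be their span.

\begin{theorem}\label{whitney}
The space $S$ is a subcomplex of $C$, and $f\mapsto\sum_\sigma f(\sigma)\langle\sigma\rangle$ is an isomorphism of complexes $C^*(\Sigma,\bfk)\to S$.
\end{theorem}

\noindent\textsc{Proof.} For a simplex $\sigma=(i_0,\dots,i_n)$ we have
\[
\delta\langle\sigma\rangle\;=\;\delta e_{i_0}\cdots\delta e_{i_n}\;=\;\sum_{r=0}^{n+1}(-1)^r\sum_t\langle i_0,\dots,i_{r-1},t,i_r,\dots,i_n\rangle,
\]
since by \eqref{unity} the inner sum is $\delta e_{i_0}\cdots\delta e_{i_n}$ for $r=0$ and is zero for $r>0$. The terms in which $t$ equals a neighbor cancel in pairs, each $i_r$ being inserted once before and once after itself. By \eqref{monomial} any other term vanishes unless its sequence is a simplex. What remains is the sum of $(-1)^r\langle\tau\rangle$ over all $r$ and all simplices $\tau$ whose $r$th face is $\sigma$, and this is the simplicial coboundary. $\Box$

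\section{Lie poset algebras}\label{poset}

In this section the characteristic of $\bfk$ is zero or greater than $N$. Identify $\h^\vee$ with the linear functions on $\g$ which vanish on $\frk$. Since $[\g,\g]\subset\frk$, the elements of $\ext\h^\vee$ are $\h$-invariant cocycles. A basis of $\h^\vee$ together with the $x_{ij}$ is a basis of $\g^\vee$, so multiplication identifies $\ext\h^\vee\otimes S$ with a subcomplex of $C$, the coboundary acting, up to sign, on the second factor alone.

\begin{theorem}\label{weights}
The operators $L_h$, $h\in\h$, are simultaneously diagonalizable on $C$, and $C^{\h}=\ext\h^\vee\otimes S$.
\end{theorem}

\noindent\textsc{Proof.} The space $C$ has a basis of monomials
\[
m\;=\;\omega\,x_{a_1b_1}\cdots x_{a_nb_n}\,e_{ij},
\]
where $\omega$ runs through a homogeneous basis of $\ext\h^\vee$ and the pairs $a_r\prec b_r$ are distinct and in lexicographic order. Attach to $m$ the two lists
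\[
(i,b_1,\dots,b_n)\qquad\text{and}\qquad(a_1,\dots,a_n,j),
\]
and let $w_t$ be the number of occurrences of $t$ in the first minus the number in the second. The matrix $h=\diag(h_1,\dots,h_N)$ multiplies $e_{ij}$ by $h_i-h_j$ and $x_{ab}$ by $h_b-h_a$, so it multiplies $m$ by $\sum_t w_th_t$. Hence $C^{\h}$ is spanned by the invariant monomials, and by \eqref{monomial} these include every $\omega\langle\sigma\rangle$.

Conversely, let $m$ be invariant. Taking $h=e_t-N^{-1}\cdot1$ and noting that the $w_t$ have sum zero, we find that $w_t=0$ in $\bfk$. As the pairs are distinct, $t$ occurs at most $N$ times in either list, so $w_t=0$ as an integer. The lists are therefore rearrangements of each other. Now $a_1$ is less than all the $b_r$, so it must equal $i$. Strike out these two entries. Then $a_2$ is less than $b_2,\dots,b_n$, so it must equal $b_1$, and so on, until only the last entries are left to be matched. The lists thus agree term by term, and $m=\omega\langle i,b_1,\dots,b_n\rangle$. $\Box$
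\medskip

The theorem of Coll and Gerstenhaber follows.

\begin{theorem}\label{final}
If $\calP$ has $N$ elements and the characteristic of $\bfk$ is zero or greater than $N$, then
\[
H^*(\g,\g)\;\cong\;\ext\h^\vee\otimes H^*(\Sigma^+,\bfk).
\]
\end{theorem}

\noindent\textsc{Proof.} The subcomplex $C^*(\g,\g)$ of $C$ consists of the cochains whose values have trace zero. By \eqref{monomial} the trace carries $S$ into $\bfk$, so Theorem \ref{weights} gives
\[
C^*(\g,\g)^{\h}=\ext\h^\vee\otimes S',\qquad\text{where}\quad S'=S\cap C^*(\g,\g).
\]
Since $\tr1=N\ne0$, we have $S=S'\oplus\bfk1$. By Theorem \ref{whitney}, $S'$ is then isomorphic to the complex of simplicial cochains modulo the constant $0$-cochains. Now apply Lemma \ref{invariant}. $\Box$
\medskip

The other summand, $\bfk1$, gives $H^*(\g,\bfk)\cong\ext\h^\vee$ in the same way. Note also that \eqref{monomial} makes the product in $S$ the simplicial cup product, so $H^*(\g,A)\cong\ext\h^\vee\otimes H^*(\Sigma,\bfk)$ as graded algebras.

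\section{Toral semidirect products}\label{toral}

The general formula \eqref{semi} of \cite{CG} can also be had without a filtration. Here $\bfk$ is any field, $\g$ is finite-dimensional as in \cite{CG}, and $M$ may have any dimension.

\begin{theorem}\label{semidirect}
Let $\g=\h\ltimes\frk$ with $\h$ Abelian, and suppose that each element of $\h$ acts on $\g$ and on the $\g$-module $M$ by operators diagonalizable over the algebraic closure $\bar\bfk$. Then $H^*(\g,M)\cong\ext\h^\vee\otimes H^*(\frk,M)^{\h}$.
\end{theorem}

\noindent\textsc{Proof.} From $\g^\vee=\h^\vee\oplus\frk^\vee$ we get $C^*(\g,M)=\ext\h^\vee\otimes D$, where $D=\ext\frk^\vee\otimes M$ is the space of cochains annihilated by all $\iota_h$, $h\in\h$. The first factor consists of invariant cocycles and the second is stable under $\h$, so $C^*(\g,M)^{\h}=\ext\h^\vee\otimes D^{\h}$. If $F\in D^{\h}$ then \eqref{homotopy} gives $\iota_h\delta F=0$. Hence $D^{\h}$ is a subcomplex, and restriction to $\frk$ identifies it with $C^*(\frk,M)^{\h}$.

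It remains to see that the natural maps
\[
H^*(C^*(\g,M)^{\h})\to H^*(\g,M),\qquad H^*(C^*(\frk,M)^{\h})\to H^*(\frk,M)^{\h}
\]
are bijective. This may be checked over $\bar\bfk$, where $\h$ acts diagonally. The first is then bijective by Lemma \ref{invariant}, and the second because $C^*(\frk,M)$ is the direct sum of its weight subcomplexes. $\Box$
\medskip

For a Lie poset algebra and $M=\g$, under the hypothesis of Theorem \ref{final}, the complex $D^{\h}$ is $S'$. So we also recover the isomorphism $H^*(\frk,\g)^{\h}\cong H^*(\Sigma^+,\bfk)$ of \cite{CG}.

\section{Some examples in small characteristic}

Let $\g$ again be a Lie poset algebra and let $\bfk$ have characteristic $p>0$. The hypothesis $p>N$ served in \S\ref{poset} only to divide by $N$ and to conclude from $p\mid w_t$ that $w_t=0$. A closer look at the $w_t$ therefore extends the theorem.\footnote{Weight arguments for the second cohomology of Borel-like algebras in arbitrary characteristic go back to Leger and Luks, \cite{LL}.} Let $d$ be the largest number of elements lying strictly above, or strictly below, a single element of $\calP$, so that $d\le N-1$.

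\begin{theorem}\label{small}
Suppose that $p$ does not divide $N$. Then \eqref{main} holds in all degrees less than $2p-2$, and if $p>d$ it holds in all degrees. In particular, \eqref{two} holds whenever $p$ is odd and does not divide $N$.
\end{theorem}

\noindent\textsc{Proof.} Let $m$ be an invariant monomial not of the form $\omega\langle\sigma\rangle$. By the proof of Theorem \ref{weights} its $w_t$ are multiples of $p$ and are not all zero. As their sum is zero, there are $s$ and $t$ with $w_s\le-p$ and $w_t\ge p$.

The factors $x_{ab}$ contribute to $w_t$ at most the number of elements below $t$. The factor $e_{ij}$ adds $1$ only when $t=i\prec j$, and then fewer than $d$ elements lie below $t$. Therefore $p\le w_t\le d$, and for $p>d$ no such $m$ exists.

In any case, at least $p$ factors of $m$ raise $w_t$ and at least $p$ lower $w_s$. Only $x_{st}$ and $e_{ts}$ can do both, and at most one of these is defined. So $m$ has at least $2p-1$ factors besides $\omega$, one of which is $e_{ij}$, and its degree is at least $2p-2$. The subcomplex $\ext\h^\vee\otimes S'$ thus coincides with $C^*(\g,\g)^{\h}$ in degrees less than $2p-2$, and the two have the same cohomology in those degrees. $\Box$
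\medskip

The condition $p\nmid N$ cannot be dropped. If $p$ divides $N$ and $\calP$ is connected, then the identity matrix is a non-zero central element of $\g$, while $H^0(\Sigma^+,\bfk)=0$.

One example shows that both bounds in Theorem \ref{small} are sharp. Let $\calP$ be linearly ordered with $N=p+1$, so that $\g$ is the Borel subalgebra of $\mathfrak{sl}(p+1)$ and $d=p$. The nerve is a simplex, so the right side of \eqref{main} vanishes. Adapting a wedge used in \cite{LV} to detect torsion, consider the cochain
\[
m\;=\;x_{1p}\,x_{1,p+1}\Big(\prod_{1<u<p}x_{1u}\,x_{up}\Big)\,e_{p,p+1}\;\in\;C^{2p-2}(\frk,\g).
\]
It has $w_1=-p$, $w_p=p$, and all other $w_t$ equal to zero, so it is invariant.

No other monomial of $C^*(\frk,A)$ has these integers $w_t$. For $w_p=p$ forces the presence of $e_{p,p+1}$ and of every $x_{ap}$, and $w_1=-p$ then forces that of every $x_{1b}$. These are the factors of $m$, and any further factors $x_{ab}$ would lower $w_a$ for the least $a$ occurring among them. The $w_t$ define a $\mathbb{Z}^N$-grading which $\delta$ preserves, so $m$ spans a one-dimensional direct summand of the complex $C^*(\frk,\g)$. By Theorem \ref{semidirect}, $H^{2p-2}(\g,\g)\ne0$. For $p=2$ the cochain is $x_{12}x_{13}e_{23}$, an infinitesimal deformation of the Borel subalgebra of $\mathfrak{sl}(3)$ which the nerve does not detect.

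\end{document}
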